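# Polyelectrolytes bridged by multivalent ions: gelation versus cyclization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the gelation line of long flexible polyelectrolytes linked by multivalent ions, without restricting the clusters to trees. In the Random Phase Approximation (RPA) the line is obtained explicitly. Rings make the electrostatic suppression of gelation persist for arbitrarily strong ion binding, where the tree theory gives no suppression at all. With added salt we also go beyond RPA. We prove that a link between two freely jointed Debye–Hückel chains costs a free energy $C\,l_B/\kappa b^2$ in the limit of a large screening length $\kappa^{-1}$, where $l_B$ is the Bjerrum length, $b$ is the bond length and $C=(9/\sqrt2)\arccos(1/3)-2=5.83\ldots$ RPA gives $\pi^2$ instead. This cost sets the exponential growth of the gelation threshold, whatever the valence, size and binding constants of the ions.

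---

Multivalent ions turn solutions of many charged polymers into gels, a process used in food, encapsulation and tissue engineering. An ion that holds two monomers helps to build a network only if they belong to different chains. Otherwise it closes a ring. Like-charged chains avoid each other while neighbors on one chain cannot, so the competition between rings and bridges is much more uneven than in neutral polymers.

Ion bridging was first analyzed mainly as a cause of precipitation [1,2]. Ermoshkin and Olvera de la Cruz [3] applied RPA to a reference system of linked chains and found numerically that long range electrostatics raises the gelation threshold by orders of magnitude. They kept only tree-like clusters and left cyclization open. Their approach was extended to other linkers, to charged telechelics and to ion pairing [4–6], still with tree statistics. Loop corrections to the gel point are known for neutral chains [7–9], and intrachain ion bridges have been studied for an isolated polyelectrolyte [10]. The electrostatic cost of a contact is known for rigid rods [11], for stiff chains that bend between links [12], and at the scaling level for flexible chains [13]. To our knowledge there is no gelation line that combines rings with long range correlations, and no exact value of this cost for flexible chains.

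Here we obtain both, in three steps. We first express the gelation line of long chains through the states of a single ion. This is an expansion in inverse chain length, based on the standard properties of semidilute solutions. We then evaluate it in the RPA of Ref. [3], with rings of every size. Finally we replace RPA by a rigorous calculation for two chains, which includes their deformation and entropy.

Consider chains of $N$ negatively charged monomers, with monomer concentration $\rho_m$, and ions of valence $z$ at concentration $\rho_i$. The monovalent ions have total concentration $I$, so that $\kappa^2=4\pi l_BI$. Without added salt $I=\rho_m$. As in Ref. [3], unit charges interact through $U(r)=l_B(1-e^{-r/a})/r$, where $a$ is the ion size, and the dipole moments of complexes are neglected. Energies are in units of $k_BT$, $\int_k$ stands for $\int d^3k/(2\pi)^3$, and $g(k)$ is the structure factor of a chain, with $g(0)=N$. We assume that the solution without multivalent ions is stable and semidilute, so that interactions are screened and the chains are Gaussian beyond a length independent of $N$.

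Insert one multivalent ion into this solution. Let $w_m$ be its mean Boltzmann factor, summed over all states in which it binds exactly $m$ different chains. Free ions contribute to $w_0$, and ions bound to a single monomer or closing a ring contribute to $w_1$. At small ion activity $\lambda$ these states have concentrations $\lambda w_m$.

To locate the gel we use the Fortuin–Kasteleyn construction [14]. Each chain receives one of $q$ colors, and an ion may join only chains of the same color. Every cluster then has an extra weight $q$, and the physical system is recovered at $q\to1$. Let $x_\sigma$ be the fraction of chains of color $\sigma$. At $\lambda=0$ colors are independent of positions, so $m$ given chains share a color with probability $\sum_\sigma x_\sigma^m$. To first order in $\lambda$ the free energy density is therefore

$$
f=f_0+\frac{\rho_m}{N}\sum_\sigma x_\sigma\ln x_\sigma-\lambda\Big[w_0+\sum_{m\ge1}w_m\sum_\sigma x_\sigma^m\Big], \tag{1}
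$$

where $f_0$ belongs to the unlinked solution. The interactions have not been approximated in $f_0$ or $w_m$.

Gelation needs about one bridge per chain, so $\lambda=O(1/N)$, and both terms added to $f_0$ are $O(1/N)$. The higher orders in $\lambda$ are of three kinds. Tree-like sets of ions connected through shared chains are the reducible diagrams of Mayer theory, which cancel when the $x_\sigma$ are fixed instead of the chain fugacities. Screened correlations between two ions give $O(N^{-2})$, up to logarithms. A closed circuit through $j\ge2$ chains has a weight of order $\int_k(g/N)^j$, which is dominated by the inverse coil size and is $O(N^{-3/2})$. Such circuits matter only in the critical window, of relative width $N^{-1/3}$ [15]. Rings within one chain are not small, and they are fully contained in $w_1$.

If a fraction $P$ of the chains forms the gel, one color has $x_1=P+(1-P)/q$ and the others have $(1-P)/q$. Stationarity of Eq. (1) at $q\to1$ gives

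$$
-\ln(1-P)=\frac{N\lambda}{\rho_m}\sum_{m\ge2} m\,w_m\left[1-(1-P)^{m-1}\right]. \tag{2}
$$

The left side is convex in $P$ and the right side is concave. A positive root thus appears continuously when their slopes at $P=0$ are equal. With $\rho_i=\lambda\sum w_m$, the gelation line is

$$
\rho_i^*=\frac{\rho_m}{N}\,\frac{\sum_m w_m}{\sum_m m(m-1)\,w_m}. \tag{3}
$$

This is the classical criterion for junctions of variable multiplicity [16], with weights that now belong to the fully interacting solution. If every ion joins $z$ chains, it reduces to the Flory value $\rho_m/Nz(z-1)$.

We now evaluate the weights in RPA for $z=2$. The electrostatic free energy density is [3,17]

$$
f_{\rm el}=\frac12\int_k\left[\ln(1+US)-UQ\right], \tag{4}
$$

where $U(k)=4\pi l_B/[k^2(1+a^2k^2)]$, $S(k)$ is the charge structure factor of all clusters and free ions per unit volume, and $Q$ is the density of squared charges. Forming one complex changes the totals of these two quantities by $\delta S$ and $\delta Q$. Its weight acquires the factor $e^{-\Delta}$, with

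$$
\Delta=\frac12\int_k\left(W\,\delta S-U\,\delta Q\right),\qquad W=\frac{U}{1+U(I+\rho_m g)}. \tag{5}
$$

Removing a free divalent ion contributes $-4$ to $\delta S$. Discharging one monomer of a long chain contributes $-(2g-1)$, and joining two chains at a neutral site adds $2(g-1)^2$. A bridge therefore has $\delta S=2g^2-8g$ and $\delta Q=-6$. A monocomplex, which is an ion bound to one monomer, reverses the charge of that monomer and has $\delta S=-4g$ and $\delta Q=-4$. Since $\int_kU=l_B/a$,

$$
\Delta_{\rm br}=\frac{3l_B}{a}+\int_kW\,g\,(g-4),\qquad \Delta_{\rm mc}=\frac{2l_B}{a}-2\int_kW\,g. \tag{6}
$$

For the rings we take Gaussian chains, with $g=\coth(k^2b^2/12)$ at $N\to\infty$. A ring between monomers $0$ and $p$ has closure density $c_p=(3/2\pi pb^2)^{3/2}$. Closure reduces the mean square distance of monomers $i$ and $j$ to $b^2(|i-j|-o_{ij}^2/p)$, where $o_{ij}$ is the number of ring bonds between them along the chain. Hence $\Delta_p=3l_B/a+\frac12\int_kW\delta S_p$, with

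$$
\delta S_p=-4+\sum_{i,j\ne0,p}e^{-k^2b^2(|i-j|-o_{ij}^2/p)/6}-\sum_{i,j}e^{-k^2b^2|i-j|/6}. \tag{7}
$$

The smallest ring shortens the chain by one site, which contributes $-g$, and leaves one site neutral. Thus $\delta S_1=-3g-3$. For any $p$, discharging the two monomers contributes at least $-2(2g-1)$, and closure increases every remaining term. Thus $\delta S_p\ge-4g-2$.

Let $K_1$ and $K_2$ be the binding constants for one and two monomers, normalized as in Ref. [3]. With $w_0=1$ we have $w_2=K_2\rho_m^2e^{-\Delta_{\rm br}}$ and $w_1=K_1\rho_me^{-\Delta_{\rm mc}}+2K_2\rho_m\sum_pc_pe^{-\Delta_p}$. Equation (3) becomes

$$
\rho_i^*=\frac{\rho_m}{2N}\left[1+\frac{e^{\Delta_{\rm br}}}{K_2\rho_m^2}+\frac{K_1e^{\Delta_{\rm br}-\Delta_{\rm mc}}}{K_2\rho_m}+\frac{2}{\rho_m}\sum_{p\ge1}c_p\,e^{\Delta_{\rm br}-\Delta_p}\right]. \tag{8}
$$

The first two terms are the long chain limit of the line computed in Ref. [3]. They return to the Flory value as $K_2\to\infty$, so in the tree theory a strong enough linker removes the electrostatic suppression. The ring term does not contain $K_2$. Keeping only $p=1$ we find, for all binding constants,

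$$
\rho_i^*\ge\frac{\rho_m}{2N}\left[1+\frac{2c_1}{\rho_m}\exp\int_kW\,(g-1)\left(g-\tfrac32\right)\right]. \tag{9}
$$

At low concentration the dominant integral is $J=\int_kWg^2$. Without salt it is controlled by wave numbers near $k_0=(48\pi l_B\rho_m/b^2)^{1/4}$, where $g\simeq12/k^2b^2$ and $W\simeq4\pi l_Bk^2/(k^4+k_0^4)$. The other integrals are smaller: $\int_kWg=O(\rho_m^{-1/4})$ and $\int_kW\le l_B/a$. Equation (9) bounds the threshold from below, and $\delta S_p\ge-4g-2$ bounds it from above. Together they give

$$
\ln\frac{2N\rho_i^*}{\rho_m}\simeq J\simeq\frac{72\sqrt2\,l_B}{b^4k_0^3}=2.37\left(\frac{l_B}{b}\right)^{1/4}(\rho_mb^3)^{-3/4} \tag{10}
$$

for any fixed $K_2$, including $K_2=\infty$. The locally stretched chains of Ref. [3] have $g\simeq1/kb$ in the relevant range. For them $J\simeq4l_B/(3\sqrt3\,b^2k_1)$, with $k_1^3=4\pi l_B\rho_m/b$.

Rings also remove a defect of the tree theory at finite $N$. Let $\Gamma$ be the fraction of linked monomers, set $G=g-1$, and let $I'$ be the contribution of all free ions to $S$. The trees contribute $\rho_m(1-\Gamma)[1+(1-2\Gamma)G]/(1-\Gamma G)$ to $S$ [3]. The pole makes Eq. (4) singular at the gel point, an artifact noted in Ref. [6]. Rings through $j$ chains have concentration $\int_k(\Gamma G)^j/2j$ [18,19], so they add $\frac12\int_k\ln(1-\Gamma G)$ to the free energy. The argument of the combined logarithm is

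$$
(1-\Gamma G)(1+UI')+U\rho_m(1-\Gamma)\left[1+(1-2\Gamma)G\right]. \tag{11}
$$

The pole has cancelled. For $N\ge3$ and $G\ge0$ this expression is positive at $\Gamma=1/(N-1)$ for every $k$, so the free energy continues smoothly into the gel.

RPA averages the repulsion over unperturbed conformations, which is unreliable when $J\gg1$. For solutions with added salt we can avoid it. We keep the linear response of the small ions and treat the chains exactly. Up to relative corrections of order $\kappa^2a^2$ in its parameters, the monomers then interact through

$$
\varphi(r)=l_B\frac{e^{-\kappa r}-e^{-r/a}}{r}=l_B\int_\kappa^{1/a}e^{-\mu r}\,d\mu. \tag{12}
$$

We set $b=1$. Let $Z_\nu$ be the partition function of $\nu$ freely jointed arms that start at the origin, each with $n$ bonds and $n$ charged beads. The integrals over bond directions are normalized to one. A chain is a pair of arms, so linking two chains at their midpoints costs the free energy $-\ln y$, where $y=Z_4/Z_2^2$. Define

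$$
A_2=\sum_{s,t=1}^n\varphi(s+t),\qquad A_4=6\sum_{s,t=1}^n\varphi(r_{st}),\qquad r_{st}^2=s^2+t^2+\tfrac23st. \tag{13}
$$

These are the energies between the arms of a straight chain and of a straight tetrahedral star. We prove two statements. For every $n$, $l_B$ and $\kappa<1/a$,

$$
-\ln y\ge\tfrac23A_4. \tag{14}
$$

For $\kappa\to0$, with $l_B$, $a$ and $M=\kappa n$ fixed at any positive values,

$$
-\ln y=A_4-2A_2+o(1/\kappa). \tag{15}
$$

We first show that the energy $A$ between the arms is at least $A_\nu$ in every conformation. For $\nu=2$ this follows from the triangle inequality. For $\nu=4$ we adapt to flexible curves the tangent bound used for point charges on a sphere [20]. The potential (12) is convex in $r^2$, so for any $r_0>0$

$$
\varphi(r)\ge\varphi(r_0)+\omega(r_0)(r_0^2-r^2),\qquad \omega(r)=-\frac{\varphi'(r)}{2r}=\frac{l_B}{2}\int_\kappa^{1/a}\mu\,\frac{e^{-\mu r}}{r}\,d\mu. \tag{16}
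$$

Let $\mathbf x_i(s)$ be the position of bead $s$ on arm $i$, and let $\mathbf X(s)=\sum_i\mathbf x_i(s)$. Since $|\mathbf x_i(s)|\le s$,

$$
\begin{aligned}
\sum_{i\ne j}|\mathbf x_i(s)-\mathbf x_j(t)|^2&=\sum_i\left[3|\mathbf x_i(s)|^2+3|\mathbf x_i(t)|^2+2\,\mathbf x_i(s)\cdot\mathbf x_i(t)\right]-2\,\mathbf X(s)\cdot\mathbf X(t)\\
&\le12\,r_{st}^2-2\,\mathbf X(s)\cdot\mathbf X(t).
\end{aligned} \tag{17}
$$

Applying Eq. (16) with $r_0=r_{st}$ to each pair of beads on different arms gives

$$
A\ge A_4+\sum_{s,t}\omega(r_{st})\,\mathbf X(s)\cdot\mathbf X(t). \tag{18}
$$

The last sum is nonnegative, by the reflection positivity of the Yukawa potential [21]. Indeed $r_{st}^2=\frac23(s+t)^2+\frac13(s-t)^2$, and the plane wave expansion of that potential reads

$$
\frac{e^{-\mu r_{st}}}{r_{st}}=\int\frac{d^2u}{2\pi\gamma}\,\psi_{\mathbf u}(s)\,\overline{\psi_{\mathbf u}(t)},\qquad \psi_{\mathbf u}(s)=e^{(iu_x/\sqrt3-\gamma\sqrt{2/3})\,s}, \tag{19}
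$$

with $\gamma=\sqrt{u^2+\mu^2}$. The sum is thus an integral of $|\sum_s\psi_{\mathbf u}(s)\mathbf X(s)|^2$ with a positive weight, and $A\ge A_4$.

Four arms can be paired into two chains in three ways. Let $H^{(1)}$, $H^{(2)}$, $H^{(3)}$ be the corresponding energies of the two chains without their mutual interaction. Each pair of arms occurs in exactly one pairing, so the energy of the star is $\frac13(H^{(1)}+H^{(2)}+H^{(3)})+\frac23A$. Hölder's inequality gives $Z_4\le e^{-2A_4/3}Z_2^2$, which is Eq. (14).

Equation (15) is more delicate, because the entropy lost by the stretched arms is itself larger than $1/\kappa$. We show that it cancels in $y$. Let $E$ be the energy of one straight arm and let $L=\ln(1/\kappa)$. We claim that, for $\nu=2$ and $4$,

$$
\ln Z_\nu=-\nu\left[E+n\ln(2l_BL)\right]-A_\nu+o(n). \tag{20}
$$

For the upper bound we use $Z_\nu\le Z_1^\nu e^{-A_\nu}$ and estimate $Z_1$. Two beads of an arm are separated by a run of $\ell$ bonds with vector sum $\mathbf T$. By Eq. (16) their energy exceeds $\varphi(\ell)$ by at least $\omega(\ell)(\ell^2-T^2)\ge0$. We keep this excess only for $L\le\ell\le1/\kappa L$. Summing over this range, we set

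$$
h=\sum_\ell2\ell^2\omega(\ell)=\sum_\ell\ell\,|\varphi'(\ell)|=l_BL\,[1+o(1)].
$$

The runs of length $\ell$ split into $\ell$ families of disjoint runs, and each family covers at least $n-2\ell$ bonds. We give each family the weight $2\ell\omega(\ell)/h$. These weights add up to one. Disjoint runs are independent, so Hölder's inequality yields

$$
\ln Z_1\le-E+\max_\ell\frac{n-2\ell}{\ell}\ln B_\ell,\qquad B_\ell=\left\langle e^{-h(\ell^2-T^2)/2\ell}\right\rangle, \tag{21}
$$

where the average is over $\ell$ free bonds.

Write $T=\ell(1-\delta)$, $\eta=2\ln(2h)/h$ and $\beta=h(1-\eta/2)$. For $\delta\ge\eta$ the integrand of $B_\ell$ is at most $(2h)^{-\ell}$, and for $\delta<\eta$ it is at most $e^{\beta(T-\ell)}$. The inequality $e^x\le(1+2x)\sinh x/x$ bounds $e^{\beta T}$ by $(1+2\beta\ell)$ times the average of $e^{\beta\mathbf T\cdot\mathbf e}$ over unit vectors $\mathbf e$. At fixed $\mathbf e$ the bonds decouple, and each contributes $e^{-\beta}\sinh\beta/\beta\le1/2\beta$. Hence

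$$
B_\ell\le(2h)^{-\ell}+(1+2\beta\ell)(2\beta)^{-\ell}. \tag{22}
$$

It follows that $\ell^{-1}\ln B_\ell\le-\ln2h+o(1)$ uniformly for $\ell\ge L$. Since $\ell\ln h=o(n)$ in the range kept, Eq. (21) gives the upper bound in Eq. (20).

For the lower bound we use the Gibbs variational principle. Choose unit vectors $\mathbf e_i$, opposite for $\nu=2$ and tetrahedral for $\nu=4$. In the trial state the bonds $\boldsymbol\tau$ are independent. On arm $i$ their density is proportional to $e^{-h\zeta}$, where $\zeta=1-\boldsymbol\tau\cdot\mathbf e_i$ is restricted to $\zeta\le h^{-1/2}$. Each bond has $\langle\zeta\rangle\le1/h$ and loses the entropy $\ln2h-1+o(1)$.

Two beads $\ell$ bonds apart on one arm are at a distance of at least $\ell-\sum\zeta\ge\ell'$, where $\ell'=\ell(1-h^{-1/2})$. Their mean energy is thus at most $\varphi(\ell)+\ell|\varphi'(\ell')|/h$. From $|\varphi'(r)|\le l_B(1+\kappa r)e^{-\kappa r}/r^2$ we get $\sum_{\ell\ge1}\ell|\varphi'(\ell')|\le h[1+o(1)]$. The mean energy of an arm is therefore at most $E+n+o(n)$, and its free energy is at most $E+n\ln2h+o(n)$. Finally, bead $s$ lies within $\sqrt2\,h^{-1/4}s$ of $s\mathbf e_i$. All distances between arms equal their straight values up to a uniform factor $1+o(1)$, so $A\le A_\nu+o(n)$. This proves Eq. (20), and Eq. (15) follows.

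It remains to evaluate the sums (13), which become integrals as $\kappa\to0$. Take two straight arms at an angle $\vartheta$. The vector $s\mathbf e_1-t\mathbf e_2$ sweeps a wedge of opening $\pi-\vartheta$, with area element $\sin\vartheta\,ds\,dt$. For $M\to\infty$ their energy is thus $(l_B/\kappa)(\pi-\vartheta)/\sin\vartheta$. We use $\vartheta\to\pi$ for $A_2$ and $\cos\vartheta=-1/3$ for $A_4$, and restore $b$:

$$
\lim_{M\to\infty}\,\lim_{\kappa\to0}\ \frac{\kappa b^2}{l_B}\ln\frac1y=C=\frac{9}{\sqrt2}\arccos\frac13-2=5.83\ldots \tag{23}
$$

Equation (14) needs no such order of limits. It shows that the coefficient is at least $\frac23(C+2)=5.22\ldots$ for arms much longer than $\kappa^{-1}$, however long they are.

The details of the complex do not affect Eq. (23). Consider a fixed number of extra charges of either sign placed on the chains. Conformations with more than $\epsilon n$ beads within a fixed distance $R$ of one of them have an energy of order $n^2$ and are negligible. In all others the extra energy is at most a constant times $n[\epsilon\varphi(0)+\varphi(R)]$. Taking $\epsilon$ small and $R$ large shows that $\ln Z_\nu$ changes by $o(n)$.

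Closing a ring is a constraint, so it cannot raise $Z_2$. A ring of a few bonds can be built into the trial state at a cost $O(L)$. Monocomplexes and small rings therefore have no barrier of order $1/\kappa$. A junction of $m$ chains has $2m(m-1)$ pairs of arms from different chains, each with energy at least $A_2$. For $m\ge3$ its coefficient is at least $12$, so bridges between two chains dominate at any valence.

We apply these results to a solution with $\rho_m/\kappa^3$ small and fixed. A third chain then rarely comes within $\kappa^{-1}$ of a junction. The remote parts of the chains act as in a good solvent and contribute only power law factors to contact probabilities [22]. This locality is standard polymer physics, and it is not part of the proof above. It gives $\ln(w_2/w_0)\simeq\ln y$, while $\ln(w_1/w_0)$ is of lower order. Equation (3) then yields

$$
\ln\frac{N\rho_i^*}{\rho_m}\simeq C\,\frac{l_B}{\kappa b^2}, \tag{24}
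$$

with $N\to\infty$ taken before $\kappa b\to0$. The exponent is independent of $z$, $a$ and the binding constants. For divalent ions it holds even at $K_2=\infty$, because rings and bridges carry the same factor $K_2$.

In the same regime RPA has $W\simeq4\pi l_B/(k^2+\kappa^2)$. With the exact rod factor $g=\pi/kb$ it gives $J=\pi^2l_B/\kappa b^2$, the average of the crossed rod energy $2\pi l_B/(\kappa b^2\sin\vartheta)$ [11] over all orientations. Rigid rods lower the coefficient from $9.87$ to $6.28$ by crossing at right angles. Flexible chains lower it to $5.83$ by bending into a tetrahedral junction, and Eq. (18) shows that no conformation does better. RPA thus overestimates the threshold by a factor $\exp(4.04\,l_B/\kappa b^2)$, to exponential accuracy.

Equation (1) also settles the competition with segregation for long chains. Throughout the range $\rho_i=O(\rho_m/N)$, which by Eq. (2) includes gel fractions close to one, the ions change the free energy at fixed $\lambda$ by only $O(1/N)$. A solution that is strictly stable without linkers therefore gels without separating. This extends the numerical finding of Ref. [3] to any valence and past the gel point.

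In conclusion, cyclization makes the electrostatic suppression of gelation a property of the chains that no increase in binding strength can overcome. Gelation by a small amount of ions requires $\ln N$ to exceed the right side of Eq. (10) or (24). The lowest polymer or salt concentration at which it occurs thus decreases only logarithmically with chain length. Our results are asymptotic in $N$ and cease to apply when $\rho_i^*$ approaches $\rho_m/z$. The salt-free line still rests on RPA, and condensation of the monovalent counterions is not included. Removing these two approximations remains open.
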